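\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}

\title{A characterization of Pfaffian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complex analytic functions, in any number of variables, are Pfaffian on some open set. In particular, a nonalgebraic solution of a first order equation is Pfaffian if and only if the equation maps rationally, after an algebraic extension of the coefficients, to an equation $t'=P(t)$ with $P$ a polynomial. The same criterion holds for real Pfaffian functions. This solves a problem posed by Freitag, Jimenez and Nagloo \cite{FJN26}. We also prove that a complex Pfaffian function of differential order $n$ lies in a chain of transcendence degree at most $\lfloor 3n/2\rfloor$, and that this bound is sharp for every $n$.
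\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_m$, and its field of constants $C$ is algebraically closed. When $m=1$ we write $y'$ for $\partial_1y$. A bar denotes algebraic closure. An element $t$ of a differential field extension of $F$ is \emph{polynomial over $F$} if $\partial_jt\in F[t]$ for all $j$. Every element algebraic over $F$ has this property. A \emph{Pfaffian extension} of $k$ is a differential field $E$ with field of constants $C$ that admits a tower
$$k=E_0\subseteq E_1\subseteq\cdots\subseteq E_s=E,\qquad E_i=E_{i-1}(t_i),\quad t_i\ \text{polynomial over}\ E_{i-1}.$$
We say that a differential field $K\supseteq k$ is \emph{Pfaffian over $k$} if it embeds over $k$ in such an $E$.

These definitions are the algebraic form of Khovanskii's \cite{Kho80}. Analytic functions $f_1,\dots,f_s$ of $x=(x_1,\dots,x_m)$ form a \emph{Pfaffian chain} if each $\partial f_i/\partial x_j$ is a polynomial in $x,f_1,\dots,f_i$. A polynomial in $x,f_1,\dots,f_s$ is then a \emph{Pfaffian function}. A holomorphic function $y$ is Pfaffian on some open set exactly when the differential field $\C(x)\gen y$ is Pfaffian over $\C(x)$ (Proposition \ref{analytic}). The transcendence degree of this field over $\C(x)$ is the differential order of $y$.

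A chain containing $y$ may be arbitrarily long, and its members need not be algebraic over $\C(x)\gen y$. The problem is to tell from the field of $y$ alone whether a chain exists. Call a connected linear algebraic group \emph{Eulerian} if all simple factors of its semisimple quotient are of type $A_1$. We consider two kinds of extensions $F\subset F'$ of algebraically closed differential fields with field of constants $C$:
\begin{enumerate}[(I)]
\item (\emph{polynomial step}) $F'=\overline{F(t)}$, where $t$ is transcendental and polynomial over $F$.
\item (\emph{Eulerian step}) $F'=\overline{M}$, where $M$ is an intermediate differential field of a Picard--Vessiot extension of $F$ with Eulerian Galois group.
\end{enumerate}

\begin{theorem}\label{main}
Let $K$ be a differential field extension of $k$ with field of constants $C$. Suppose that $K$ is finitely generated as a field over $k$, and let $n=\trdeg(K|k)$.
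\begin{enumerate}[(i)]
\item\label{one} If $n=1$, then $K$ is Pfaffian over $k$ if and only if there is an element $t\in\bar kK\setminus\bar k$ that is polynomial over $\bar k$.
\item\label{all} For any $n$, the field $K$ is Pfaffian over $k$ if and only if there is a chain
$$\bar k=K_0\subset K_1\subset\cdots\subset K_s=\overline K$$
in which every step is polynomial or Eulerian.
\item\label{bound} If $K$ is Pfaffian over $k$, then it embeds in a Pfaffian extension of $k$ of transcendence degree at most $\lfloor 3n/2\rfloor$. For $m=1$ and $k=\C(x)$, this bound is sharp for every $n$.
\end{enumerate}
\end{theorem}

We obtain the following consequences for functions of one variable.
\begin{enumerate}[(a)]
\item A real analytic, nonalgebraic solution of a first order equation over $\R(x)$ is real Pfaffian on some interval if and only if it is complex Pfaffian on some open set (Theorem \ref{real}).
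\item It is decidable whether the nonconstant solutions of $y'=R(y)$, with $0\ne R\in\overline{\mathbb Q}(y)$, are Pfaffian (Corollary \ref{autonomous}). The solution of Kepler's equation is not Pfaffian, although its inverse function is (Example \ref{kepler}).
\item For $d\geq3$, the equation $y'=y^d-y^{d-1}$ cannot be solved by a chain in which each equation has degree less than $d$ in its own unknown (Theorem \ref{hierarchy}).
\end{enumerate}
All our statements allow the domain of a function to be shrunk. We do not give a criterion for real Pfaffian functions of higher order. The two subsections below describe the earlier work closest to ours.

\subsection{Pfaffian types \cite{Fre21} \& \cite{FJN26}.}
Freitag \cite{Fre21} used strong minimality to show that the modular $j$-function is not Pfaffian. Freitag, Jimenez and Nagloo \cite[Section 1.1]{FJN26} reduce the characterization of Pfaffian functions of one variable to two problems. Their problem (a) concerns equations internal to the constants, and they solve it in terms of the binding group \cite[Theorem A]{FJN26}. The Eulerian steps above correspond to that result. We prove the version we need in Section \ref{internal}, because we use it over arbitrary base fields, with several derivations and with a bound on the length.

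Their problem (b) asks which equations of order one have Pfaffian solutions. They answer the analogous question for chains defined by rational functions. For Pfaffian chains they prove \cite[Theorem B]{FJN26} that
\begin{equation}\label{FJN}
y'=\frac{(y-a)(y-b)}{y(y-1)},\qquad a\neq b,\quad a,b\notin\{0,1\},
\end{equation}
has no nonconstant Pfaffian solution when $a(a-1)/(b(b-1))\notin\mathbb Q$. Theorem \ref{main}(\ref{one}) and Theorem \ref{real} solve problem (b) over $\C$ and over $\R$. They also show that the irrationality hypothesis for (\ref{FJN}) can be removed (Example \ref{FJNexample}).

\subsection{First order equations \cite{HI03}, \cite{NvT22} \& \cite{KRS24}.}
Kumbhakar, Roy and Srinivasan \cite[Theorem 1.1]{KRS24} treat subfields of transcendence degree one in iterated strongly normal extensions of an ordinary differential field. They show that, after a finite extension of the base, such a subfield contains a transcendental solution of a Riccati or a Weierstrass equation. This applies to Pfaffian chains built from equations of degree at most two, but not to chains involving, for instance, $y'=y^3-y^2$. As in their proof, we first find an equation over a field of the tower and then descend it to the base.

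Our descent uses the smallest quotient of a first order equation orthogonal to the constants. For autonomous equations these quotients are the essential forms of Hrushovski and Itai \cite{HI03} and the new forms of Noordman, van der Put and Top \cite{NvT22}. The observation that an algebraic relation with a solution of such a quotient is in fact rational is well known, and it is also used in \cite{FJN26}.

\subsection*{Organisation of the paper.}
Section \ref{prelim} lists the results that we quote, and Section \ref{outline} sketches the argument. Sections \ref{orthogonal} and \ref{internal} deal with polynomial and Eulerian steps respectively. Theorem \ref{main} is proved in Section \ref{proof}, and the applications are in Section \ref{applications}.

\section{Differential Galois theory and model theory}\label{prelim}

\subsection{Closed towers.}
Let $F$ be algebraically closed. A \emph{closed tower of length $l$} over $F$ is a sequence $F=F_0\subset\cdots\subset F_l$ of polynomial steps $F_i=\overline{F_{i-1}(t_i)}$. We use two simple remarks.
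\begin{itemize}
\item[(T1)] A finitely generated extension of $k$ lies in a Pfaffian extension of $k$ of transcendence degree $l$ if and only if it lies in a closed tower of length $l$ over $\bar k$.
\item[(T2)] If $F'\supseteq F$ is algebraically closed and $F'F_l$ has field of constants $C$, then the distinct fields among the $\overline{F'F_i}$ form a closed tower of length at most $l$ over $F'$.
\end{itemize}
The second is immediate. For one direction of (T1), take algebraic closures and delete repetitions. For the other, any finite subset of $F_l$ is algebraic over the field generated by $t_l$ and a finite subset of $F_{l-1}$. Include the coefficients of the $\partial_jt_l$ in the latter subset and use induction on $l$.

\subsection{Strongly normal extensions \cite[Chapter VI]{Kol73}.}
Let $F$ be algebraically closed with field of constants $C$, and let $N$ be a strongly normal extension of $F$. Then $G=\Gal(N|F)$ is a connected algebraic group over $C$, and the following hold.
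\begin{itemize}
\item[(G1)] The map $H\mapsto N^H$ is a bijection from closed subgroups to intermediate differential fields. The field $N^{H^\circ}$ is the algebraic closure of $N^H$ in $N$. The subgroup $H$ is normal if and only if $N^H$ is strongly normal over $F$, and then $\Gal(N^H|F)=G/H$.
\item[(G2)] If $F'\supseteq F$ and $NF'$ has field of constants $C$, then $NF'$ is strongly normal over $F'$ with group $\Gal(N|N\cap F')$. A compositum of two strongly normal extensions of $F$ with no new constants is strongly normal.
\item[(G3)] We can identify $N$ with the function field $F(G)$ so that $G$ acts by right translations. Thus $N^H=F(G/H)$. The group $G$ is linear if and only if $N$ is a Picard--Vessiot extension. In that case each $\partial_j$ acts on $C(G)$ as an $F$-linear combination of infinitesimal left translations.
\end{itemize}

\subsection{Types in differentially closed fields \cite{McG00}, \cite{Pil96}.}
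We work in a large saturated differentially closed field $\U$. The definable closure of a set is the differential field it generates, and independence is algebraic independence of the generated differential fields. Every finite set of tuples has a \emph{code}, that is, a tuple fixed by exactly those automorphisms of $\U$ that preserve the set. A differential field with field of constants $C$ lies in a differentially closed field with field of constants $C$.

Let $F$ be an algebraically closed differential field. The \emph{dimension} of $\tp(a/F)$ is $\trdeg(F\gen a|F)$. Types of dimension one are minimal.
\begin{itemize}
\item[(M1)] Let $\tp(a/F)$ be minimal and trivial, and let $B_0,B_1$ be independent over $F$. If $a$ is algebraic over $F\gen{B_0,B_1}$, then it is algebraic over $F\gen{B_0}$ or over $F\gen{B_1}$ \cite[Lemma 1.4]{BH87}.
\item[(M2)] Let $p=\tp(a/F)$ have dimension one and be orthogonal to the constants. Then $p$ is trivial and has only finitely many realizations in $\overline{F\gen a}$.
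\item[(M3)] If $\tp(a/F)$ is nonorthogonal to the constants, then $F\gen a\setminus F$ contains an element whose type over $F$ is internal to the constants. Suppose that a tuple $b$ has internal type over $F$, and that $\Omega\supseteq F\gen b$ is differentially closed with the same constants as $F$. Then $b$ lies in a strongly normal extension $N\subseteq\Omega$ of $F$.
\item[(M4)] For every finite tuple $g$ there is a finite tuple $c$ from $F$, the canonical base, such that $g$ is independent from $F$ over $c$, and $c$ lies in the differential field generated by any sufficiently long independent sequence of realizations of $\tp(g/F)$.
\end{itemize}

Statement (M2) is Hrushovski's theorem that strongly minimal sets of dimension one orthogonal to the constants are $\aleph_0$-categorical. A proof for any number of derivations is given by Freitag and Moosa \cite{FM17}. Triviality is a standard consequence. Such a set is locally modular by Zilber's theorem, and if it were nontrivial there would be an infinite definable commutative group of finite dimension and finite exponent \cite[Chapters 2 and 5]{Pil96}. This group would embed in an algebraic group of characteristic zero, which is impossible. By (M1), the finiteness assertion passes from a finitely generated base to an arbitrary one.

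For (M3) see \cite[Section 7.4]{Pil96}. In its second part, the absence of new constants makes the binding group transitive, so that $\tp(b/F)$ is isolated. Hence $\Omega$ contains a fundamental system of realizations, and this system generates $N$. For (M4) see \cite[Section 1.2]{Pil96}.

\section{Outline of the proof of the main theorem}\label{outline}

Let $k$ be algebraically closed and let $K\neq k$ lie in a closed tower over $k$. There is a last field $F$ of the tower that is independent from $K$ over $k$. The next generator $t$ is then algebraic over $KF$. We distinguish two cases.

Case (i). The type of $t$ over $F$ is orthogonal to the constants. Triviality gives a subfield of $\overline K$ of transcendence degree one which is interalgebraic with $t$ over $F$. That field has a smallest differential subfield $L\neq k$, and $L$ lies in $F(t)$ itself. Now $F(t)$ has genus zero and its derivations have at most one pole. Both properties pass to subfields and are unaffected by a change of base. So $L$ is generated by a polynomial element.

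Case (ii). The type of $t$ is nonorthogonal to the constants. Then $K$ contains the function field of a homogeneous space $G/H$ of positive dimension. The tower gives a chain of subgroups leading from $G$ into $H$, each of codimension at most one in the previous one. No step of this chain is an elliptic curve, and it follows that $G$ is Eulerian.

Induction on the transcendence degree gives the chain of Theorem \ref{main}(\ref{all}). A polynomial step requires no auxiliary function. An Eulerian step requires one for each simple factor of $H$, and the isotropy representation shows that there are at most $\frac12\dim G/H$ such factors.

\section{Subfields orthogonal to the constants}\label{orthogonal}

Let $F$ be algebraically closed and let $F(u)$ be a differential field with $u$ transcendental over $F$. A place of $F(u)$ over $F$ is a \emph{pole} of $F(u)$ if its valuation ring is not stable under all the $\partial_j$. The valuation ring at $u=c$ is a localization of $F[u]$. So this place is a pole if and only if one of the rational functions $\partial_ju$ has a pole at $c$. The place $u=\infty$ is tested in the same way using $1/u$. In particular, $u$ is polynomial over $F$ if and only if $F(u)$ has no pole other than possibly $u=\infty$.

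\begin{lemma}\label{luroth}
Let $t$ be transcendental and polynomial over an algebraically closed field $F$. Every differential field $M$ with $F\subsetneq M\subseteq F(t)$ is generated over $F$ by one polynomial element.
\end{lemma}

\begin{proof}
By L\"uroth's theorem $M=F(v)$. After a M\"obius transformation we may assume that $v=\infty$ at $t=\infty$. Let $c\in F$ and choose a point $t=\gamma$ at which $v=c$. Then $\gamma\ne\infty$, so the valuation ring at $\gamma$ is stable under the derivations. It contains $v$, and hence it contains every $\partial_jv$. Therefore $\partial_jv\in F(v)$ has no pole at $v=c$.
\end{proof}

In the next two statements, $k\subseteq F$ are algebraically closed and $t$ is transcendental and polynomial over $F$. We assume that $\tp(t/F)$ is orthogonal to the constants. We also fix a finite tuple $a$, independent from $F$ over $k$, such that $t\in\overline{F\gen a}$.

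\begin{proposition}\label{descent}
Suppose that $\trdeg(k\gen a|k)=1$. Among the differential fields $M$ with $k\subsetneq M\subseteq\overline{k\gen a}$ there is a smallest one, $L$. It is contained in $F(t)$, and $L=k(u)$ with $u$ polynomial over $k$.
\end{proposition}

\begin{proof}
We have $\overline{F\gen a}=\overline{F(t)}$. So $\tp(a/F)$ is orthogonal to the constants, and by independence so is $p=\tp(a/k)$. By (M2), the set $S$ of realizations of $p$ in $\overline{k\gen a}$ is finite. Let $e$ be a code for $S$ and put $L=k\gen e$. Since $a\in S$ is algebraic over $L$, we have $L\neq k$.

Let $k\subsetneq M\subseteq\overline{k\gen a}$, so that $\overline M=\overline{k\gen a}$. An automorphism of $\U$ that fixes $M$ pointwise preserves $\overline M$ and $p$, and hence $S$. Thus $e$ is definable over $M$, and $L\subseteq M$.

Next let $\sigma$ be an automorphism of $\U$ that fixes $F(t)$ pointwise, and let $s\in S$. Then $\sigma(s)$ realizes $p$ and lies in $\overline{F(t)}=\overline{F\gen a}$. By (M1), applied over $k$ to the independent sets $F$ and $a$, it lies in $F$ or in $\overline{k\gen a}$. In the first case $s=\sigma(s)$ would lie in $F\cap\overline{k\gen a}=k$, which is false. Hence $\sigma(S)=S$, and we conclude that $L\subseteq F(t)$.

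By Lemma \ref{luroth}, $LF=F(v)$ with $v$ polynomial over $F$. The fields $L$ and $F$ are linearly disjoint over $k$, so $L$ has genus zero over $k$. Write $L=k(u)$. Then $F(u)=F(v)$ has at most one pole. Poles are read off from the rational functions $\partial_ju$ and $\partial_j(1/u)$, so distinct poles of $k(u)$ give distinct poles of $F(u)$. Thus $k(u)$ has at most one pole. After a M\"obius transformation over $k$ it has none at a finite value of $u$, and then $u$ is polynomial over $k$.
\end{proof}

\begin{proposition}\label{reduction}
Without any assumption on $\trdeg(k\gen a|k)$, the field $\overline{k\gen a}$ contains an element that is transcendental and polynomial over $k$.
\end{proposition}

\begin{proof}
Put $A=\overline{k\gen a}$. Choose a finite tuple $f$ from $F$ that contains the coefficients of the $\partial_jt$ and satisfies $t\in\overline{A\gen f}$. Let $c$ be the canonical base of $\tp(f,t/A)$. Since $(f,t)$ is independent from $A$ over $k\gen c$, we have
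\begin{equation}\label{cb}
t\in\overline{k\gen{c,f}}.
\end{equation}
As $t\notin F$, this gives $k\gen c\neq k$. We shall show that $\trdeg(k\gen c|k)=1$. Proposition \ref{descent}, with $c$ in place of $a$, will then finish the proof.

By (M4) there are realizations $(f_0,t_0)=(f,t),(f_1,t_1),\dots,(f_s,t_s)$ of $\tp(f,t/A)$, independent over $A$, such that $c$ lies in $k\gen{f_1,t_1,\dots,f_s,t_s}$. Put $B=\overline{k\gen{f_0,\dots,f_s}}$. Each $f_i$ is independent from $A$ over $k$, so $A,f_0,\dots,f_s$ are independent over $k$. Since $t_i\in\overline{A\gen{f_i}}$, the element $t_i$ is independent from $B$ over $k\gen{f_i}$. Hence $\tp(t_i/B)$ has dimension one and is orthogonal to the constants. By (M2) it is trivial.

By (\ref{cb}), $t_0$ is algebraic over $B(t_1,\dots,t_s)$. Choose a transcendence basis over $B$ among $t_1,\dots,t_s$ and apply (M1) repeatedly. We find that $t_0\in\overline{B(t_i)}$ for some $i\geq1$. Independent realizations of a stationary type form an indiscernible set. So every permutation of the pairs $(f_j,t_j)$ is induced by an automorphism of $\U$ over $A$, and such an automorphism preserves $B$. It follows that $t_j\in\overline{B(t_0)}$ for all $j$. Therefore $c$ is algebraic over $B(t_0)$, and
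$$\trdeg(k\gen c|k)=\trdeg(B\gen c|B)\leq1.\qedhere$$
\end{proof}

\section{Subfields of strongly normal extensions}\label{internal}

In this section $F$ is algebraically closed. All fields lie in a differentially closed field $\Omega$, and both $F$ and $\Omega$ have field of constants $C$. The class of Eulerian groups is closed under connected closed subgroups, quotients, extensions and connected finite covers.

\begin{lemma}\label{riccati}
Let $N$ be a Picard--Vessiot extension of $F$, and let $M$ be an intermediate differential field with $\trdeg(M|F)=1$. Then $M=F(t)$, where each $\partial_jt$ is a polynomial in $t$ over $F$ of degree at most two.
\end{lemma}

\begin{proof}
By (G3), $M=F(X)$, where $X$ is a homogeneous curve of the connected linear group $G=\Gal(N|F)$. The curve $X$ is unirational, so it is open in $\PP^1$, and the action of $G$ extends to $\PP^1$. Let $t$ be a coordinate on $\PP^1$ defined over $C$. By (G3), $\partial_j$ acts on $t$ as an $F$-linear combination of regular vector fields on $\PP^1$.
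\end{proof}

\begin{lemma}\label{noelliptic}
Let $t$ be transcendental and polynomial over $F$. Then $\overline{F(t)}$ contains no strongly normal extension of $F$ whose Galois group is an elliptic curve.
\end{lemma}

\begin{proof}
Suppose that $M$ is such an extension. Then $t$ is algebraic over $M$, so $\tp(t/F)$ is nonorthogonal to the constants. By (M3) and (G2) there are an element $b\in F(t)\setminus F$ and a strongly normal extension $N$ of $F$ that contains $b$ and $M$. Put
$$G=\Gal(N|F),\qquad H_1=\Gal(N|M),\qquad H_2=\Gal(N|F\gen b).$$
The fields $M$ and $F\gen b$ have the same algebraic closure, so $H_1^\circ=H_2^\circ$. This subgroup is normal in $G$, and $G/H_1^\circ$ is isogenous to the elliptic curve $G/H_1$. Hence $G/H_2$ is an elliptic curve. By (G3), $F\gen b\subseteq F(t)$ has genus one, contrary to L\"uroth's theorem.
\end{proof}

\begin{proposition}\label{eulerian}
Let $F=F_0\subset\cdots\subset F_l$ be a closed tower. Let $b$ be a tuple from $F_l$ whose type over $F$ is internal to the constants. Then $b$ lies in a Picard--Vessiot extension of $F$ with Eulerian Galois group.
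\end{proposition}

\begin{proof}
By (M3), $F\gen b=N^H$ for a strongly normal extension $N$ of $F$ with group $G\supseteq H$. Replace $N$ by the fixed field of $\bigcap_{g}gHg^{-1}$. Then $H$ contains no nontrivial normal subgroup of $G$.

By (G2), the groups $G_i=\Gal(NF_i|F_i)$ form a decreasing chain of connected subgroups, with $G_0=G$ and $G_l\subseteq H$. The fixed field of $G_i$ in $NF_{i-1}$ is $NF_{i-1}\cap F_i$. Hence $X_i=G_{i-1}/G_i$ is a point or a homogeneous curve. If it is a curve, its smooth completion has genus zero or one. In genus one, $G_{i-1}$ acts by translations, so $G_i$ is normal in $G_{i-1}$ with an elliptic curve as quotient. Lemma \ref{noelliptic} excludes this. Thus $G_{i-1}$ always acts on $X_i$ through a subgroup of $\mathrm{PGL}_2$.

For a connected algebraic group $A$, let $S(A)$ be the smallest connected normal subgroup with Eulerian quotient. It exists because $A/(S\cap S')$ embeds in $A/S\times A/S'$, and it is stable under all automorphisms of $A$. Put $S=S(G)$. Then $S(S)$ is normal in $G$ with Eulerian quotient, so $S(S)=S$. In particular every homomorphism $S\to\mathrm{PGL}_2$ is trivial. So if $S\subseteq G_{i-1}$, then $S$ acts trivially on $X_i$ and $S\subseteq G_i$. By induction $S\subseteq H$. Therefore $S=1$ and $G$ is Eulerian.
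\end{proof}

\begin{proposition}\label{length}
Let $N$ be a Picard--Vessiot extension of $F$ with Eulerian group $G$. Let $M$ be an intermediate differential field with $\trdeg(M|F)=n$. Then $M$ lies in a closed tower over $F$ of length at most $3n/2$.
\end{proposition}

\begin{proof}
Write $M=N^H$. Enlarging $M$ by a finite extension, we may assume that $H$ is connected. Shrinking $N$, we may assume that $G$ acts faithfully on $G/H$. Let $S$ be a maximal connected semisimple subgroup of $H$. Its Lie algebra is $\mathfrak{sl}_2^{\,r}$ for some $r\geq0$.

We first show that $2r\leq n$. Let $S_0$ be the identity component of the kernel of the action of $S$ on the tangent space of $G/H$ at the base point. Let $(\mathcal O,\mathfrak m)$ be the local ring of that point. The group $S_0$ acts trivially on each $\mathfrak m^j/\mathfrak m^{j+1}$. It is semisimple, so it acts trivially on each $\mathcal O/\mathfrak m^j$, and therefore on $G/H$. Hence $S_0=1$, and $\mathfrak{sl}_2^{\,r}$ has a faithful representation of dimension $n$. An irreducible summand on which exactly $q$ factors act nontrivially has dimension at least $2^q\geq2q$. Summing over the summands gives $2r\leq n$.

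Choose Borel subgroups $B_H\subseteq B$ of $H$ and $G$. Then $\dim G/B_H=n+r$. We claim that there is a chain of connected subgroups
$$G=G_0\supset G_1\supset\cdots\supset G_{n+r}=B_H,$$
each of codimension one in the previous one. To pass from $G$ to $B$, replace the simple factors of the semisimple quotient by their Borel subgroups one at a time. Let $U$ be the unipotent radical of $B$. To pass from $B$ to $B_HU$, use a chain of subtori of $B/U$. Finally, $U$ has a filtration by connected subgroups $U_j$, normal in $B$, with one-dimensional quotients. The distinct groups among the $B_HU_j$ complete the chain.

Put $F_i=\overline{N^{G_i}}$. By (G1) and (G2), $NF_{i-1}$ is a Picard--Vessiot extension of $F_{i-1}$ with group $G_{i-1}$. The fixed field of $G_i$ in it has transcendence degree one over $F_{i-1}$ and has algebraic closure $F_i$. By Lemma \ref{riccati}, $F_{i-1}\subset F_i$ is a polynomial step. Since $B_H\subseteq H$, we have $M\subseteq F_{n+r}$.
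\end{proof}

\section{Differential subfields of Pfaffian extensions}\label{proof}

\begin{lemma}\label{firststep}
Let $k$ be algebraically closed, and let $K=k\gen a\neq k$ lie in a closed tower $k=F_0\subset\cdots\subset F_l$. Then one of the following holds.
\begin{enumerate}[(i)]
\item For some $i$, the field $F=F_{i-1}$, the element $t=t_i$ and the tuple $a$ satisfy the assumptions stated before Proposition \ref{descent}.
\item Some $b\in K\setminus k$ has a type over $k$ that is internal to the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the least index such that $a$ is not independent from $F_i$ over $k$. Put $F=F_{i-1}$ and $t=t_i$. Then $a$ is independent from $F$ over $k$, and $t\in\overline{F\gen a}$. If $\tp(t/F)$ is orthogonal to the constants, then (i) holds. Otherwise $\tp(a/F)$ is nonorthogonal to the constants, and hence so is $\tp(a/k)$. Then (ii) holds by (M3).
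\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (T1) we may work with closed towers over $\bar k$.

(\ref{one}) If $t$ exists, then $K\subseteq\overline{\bar k(t)}$, so $K$ is Pfaffian over $k$. Conversely, apply Lemma \ref{firststep} to $\bar kK$. In its first case, Proposition \ref{descent} gives a transcendental polynomial element of $\bar kK$. In its second case, Proposition \ref{eulerian} and Lemma \ref{riccati} give such an element in $\bar k\gen b$.

(\ref{all}) and (\ref{bound}) Let $K$ be Pfaffian over $k$, and suppose that $K_0\subset\cdots\subset K_j\subsetneq\overline K$ have been constructed. By (T2), $K_jK$ lies in a closed tower over $K_j$, so Lemma \ref{firststep} applies over $K_j$. In its first case, Proposition \ref{reduction} gives a polynomial step $K_j\subset K_{j+1}$ inside $\overline K$. In its second case, $K_{j+1}=\overline{K_j\gen b}$ is an Eulerian step by Proposition \ref{eulerian}. The process reaches $\overline K$ after at most $n$ steps.

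Conversely, let a chain as in (\ref{all}) be given. Let $\Omega\supseteq\overline K$ be differentially closed with field of constants $C$, and put $n_j=\trdeg(K_j|K_{j-1})$. We claim that $K_j$ lies in a closed tower over $K_{j-1}$, inside $\Omega$, of length at most $3n_j/2$. This is clear for a polynomial step. For an Eulerian step, write $K_j=\overline M$ with $M\subseteq N$ as in the definition. Then $N$ is a Picard--Vessiot extension of $M$, so it embeds in $\Omega$ over $M$, and Proposition \ref{length} applies. By (T2) these towers can be placed one above another. We obtain a closed tower over $\bar k$ of length at most $3n/2$ that contains $K$.

It remains to prove sharpness. Let $k=\C(x)$ and $r=\lfloor n/2\rfloor$, and put
$$G=(\C^2\rtimes\mathrm{SL}_2)^r\times\mathbb G_a^{\,n-2r},\qquad H=\mathrm{SL}_2^{\,r}.$$
Every complex linear algebraic group is the Galois group of a Picard--Vessiot extension of $\C(x)$ \cite{TT79}. Let $N$ be such an extension for $G$, and let $K=N^H$. Then $\trdeg(K|k)=n$, and $K$ is Pfaffian over $k$ by (\ref{all}).

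Suppose that $K$ lies in a closed tower $F_0\subset\cdots\subset F_l$ over $\bar k$. Embed $N$ over $K$ in a differentially closed extension of $F_l$ with field of constants $\C$. As in Proposition \ref{eulerian}, we get connected groups $G=G_0\supseteq\cdots\supseteq G_l$ with $G_l\subseteq H$ and $\dim G_{i-1}/G_i\leq1$. A semisimple subalgebra of the Lie algebra $\mathfrak g_l$ acts trivially on each $\mathfrak g_{i-1}/\mathfrak g_i$. By complete reducibility it acts trivially on $\mathfrak g/\mathfrak g_l$, and hence on $\mathfrak g/\mathfrak h$. But $\mathfrak h$ acts faithfully on $\mathfrak g/\mathfrak h$. So $G_l$ is a connected solvable subgroup of $H$, and $\dim G_l\leq2r$. Therefore
$$l\geq\dim G-\dim G_l\geq(n+3r)-2r=\lfloor 3n/2\rfloor.\qedhere$$
\end{proof}

\section{Pfaffian solutions of differential equations}\label{applications}

\subsection{Complex and real Pfaffian functions.}
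Let $\mathbb K$ be $\R$ or $\C$. A \emph{chain ring} is a differential ring $\mathbb K[x,f_1,\dots,f_s]$ with $\partial_jf_i\in\mathbb K[x,f_1,\dots,f_i]$ for all $i$ and $j$.

\begin{lemma}\label{chain}
Let $E$ be obtained from $\mathbb K(x)$ by successively adjoining finitely many polynomial elements. Then every finite subset of $E$ lies in a chain ring contained in $E$.
\end{lemma}

\begin{proof}
If $A\subseteq E$ is a chain ring and $0\neq h\in A$, then $A[1/h]$ is a chain ring, because $\partial_j(1/h)=-(\partial_jh)(1/h)^2$. Before adjoining each polynomial element, invert a common denominator of the coefficients of its equations. At the end, invert a common denominator of the given finite set.
\end{proof}

\begin{proposition}\label{analytic}
Let $y$ be holomorphic on a domain $V\subseteq\C^m$. Then $y$ is a Pfaffian function on some nonempty open subset of $V$ if and only if $K=\C(x)\gen y$ is Pfaffian over $\C(x)$.
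\end{proposition}

\begin{proof}
A Pfaffian chain on a domain generates a Pfaffian extension of $\C(x)$, which gives one direction. Conversely, let $K$ lie in a Pfaffian extension. Then $K$ is a finitely generated field over $\C$. Take generators that include $x$ and $y$, and invert a common denominator of their derivatives. This gives a differential subring $B\subseteq K$ that is a finitely generated $\C$-algebra. By Lemma \ref{chain} it lies in a chain ring $A$.

By Chevalley's theorem there is a nonzero $g\in B$ such that every $\C$-algebra homomorphism $B\to\C$ not vanishing at $g$ extends to $A$. Choose $x_0\in V$ at which the generators of $B$ are holomorphic and $g(x_0)\neq0$. Extend evaluation at $x_0$ to $\varepsilon:A\to\C$. Then
$$T(f)=\sum_\alpha\varepsilon(\partial^\alpha f)\frac{(x-x_0)^\alpha}{\alpha!}$$
is a homomorphism of differential rings, and on $B$ it is Taylor expansion. The series $T(f_i)$ satisfy the polynomial system that defines $A$, so they converge by Cauchy's method of majorants. They form a Pfaffian chain near $x_0$, and $y$ is a polynomial in $x$ and the $T(f_i)$.
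\end{proof}

From now on $m=1$.

\begin{theorem}\label{real}
Let $y$ be real analytic on an interval $I$, with $\trdeg(\R(x)\gen y|\R(x))=1$. Put $\bar k=\overline{\C(x)}$. Then $y$ is a real Pfaffian function on some subinterval of $I$ if and only if there is an element $t\in\bar k(y,y')\setminus\bar k$ with $t'\in\bar k[t]$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{main}(\ref{one}). For the converse, fix $x_0\in I$. Let $\mathcal R$ be the real closed field of convergent real Puiseux series at $x_0$, regarded as germs of functions to the right of $x_0$. Let $k_0$ be the real closure of $\R(x)$ in $\mathcal R$, and identify $\bar k$ with $k_0(i)$. Complex conjugation $\sigma$ is a differential automorphism of $K=\bar k(y,y')$ that preserves $\bar k$.

We claim that $K$ has a $\sigma$-stable differential subfield $L\neq\bar k$ that is generated over $\bar k$ by one polynomial element. By hypothesis $K$ is Pfaffian over $\bar k$, so Lemma \ref{firststep} applies. In its first case, take the field $L$ of Proposition \ref{descent}, which is $\sigma$-stable because it is the smallest. In its second case, the pair $(b,\sigma b)$ has internal type, and we take $L=\bar k\gen{b,\sigma b}$. Proposition \ref{eulerian} and Lemma \ref{riccati} show that this field has the required form.

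The fixed field $L^\sigma$ is the function field of a conic over the real closed field $k_0$. It lies in $\mathcal R$, so $-1$ is not a sum of squares in it. Hence the conic has a $k_0$-point and $L^\sigma=k_0(u)$. If $L$ has a pole, that pole is unique, so it is fixed by $\sigma$ and defined over $k_0$. We may therefore choose $u$ with $u'\in k_0[u]$. Now $y$ is algebraic over $k_0(u)$. By Lemma \ref{chain} it lies in a chain ring inside $\mathcal R$. The generators of this ring form a real Pfaffian chain on some interval $(x_0,x_0+\delta)$.
\end{proof}

\subsection{Autonomous equations.}
A nonconstant solution $y$ of an autonomous first order equation generates the function field $\C(y,y')$ of a smooth projective curve $X$. The differential $\omega=dy/y'$ is a rational $1$-form on $X$. We call $\omega$ \emph{exact} if $\omega=dg$, and \emph{logarithmic} if $\omega=c\,dg/g$, for some $g\in\C(X)$ and $c\in\C$.

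\begin{corollary}\label{autonomous}
The function $y$ is Pfaffian on some open set if and only if $\omega$ is exact, or logarithmic, or of the form $dt/P(t)$ with $t\in\C(X)\setminus\C$ and $P$ a polynomial over $\C$ of degree $d\geq3$. In the last case, a pole of $t$ of order $q$ is a zero of $\omega$ of order $q(d-1)-1$. For equations $y'=R(y)$ with $0\neq R\in\overline{\mathbb Q}(y)$, the criterion is decidable.
\end{corollary}

\begin{proof}
A Pfaffian extension of $\C(x)$ is also one of $\C$. So if $y$ is Pfaffian, Theorem \ref{main}(\ref{one}) with $k=\C$ gives $t\in\C(X)\setminus\C$ with $t'=P(t)$. This says that $\omega=dt/P(t)$. Conversely, if such a $t$ exists, then $y$ is algebraic over $\C(t)$, and it is Pfaffian by Lemma \ref{chain}. The forms $dt/P(t)$ with $\deg P\leq2$ are precisely the exact and logarithmic ones. For $d\geq3$ the form $dt/P(t)$ on $\PP^1$ vanishes to order $d-2$ at infinity, which gives the stated order. Summing over the poles of $t$, we get
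$$(d-1)\deg t\leq\sum_{\omega(z)=0}(1+\ord_z\omega).$$

For $\omega=dy/R(y)$, partial fractions decide the exact and logarithmic cases. In the remaining case the inequality bounds $d$ and $\deg t$. The existence of $t$ and $P$ then amounts to the solvability of one of finitely many systems of polynomial equations and inequations in their coefficients.
\end{proof}

\begin{corollary}\label{twozeros}
Let $X=\PP^1$. Suppose that $\omega$ is neither exact nor logarithmic and has exactly two zeros, both simple. Then $y$ is Pfaffian on some open set if and only if some involution of $\PP^1$ preserves $\omega$ and exchanges its zeros.
\end{corollary}

\begin{proof}
If $\omega=dt/P(t)$ with $d\geq3$, then the poles of $t$ are simple and lie among the two zeros of $\omega$. Since $dt/P(t)$ has only one zero on the $t$-line, $\deg t\neq1$. So $\deg t=2$, and the deck transformation of $t$ is the required involution. Conversely, given such an involution, $\omega$ descends to a form on the quotient line with at most one zero. In a coordinate $t$ that puts any such zero at infinity, this form is $dt/P(t)$.
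\end{proof}

\begin{example}\label{FJNexample}
For Equation (\ref{FJN}), the form $\omega$ has simple zeros at $0$ and $1$, simple poles at $a$ and $b$, and a double pole at infinity. It is therefore neither exact nor logarithmic. An involution as in Corollary \ref{twozeros} must fix infinity, so it is $y\mapsto1-y$. This map changes the sign of the leading term $dy$ of $\omega$ at infinity. Hence (\ref{FJN}) has no nonconstant Pfaffian solution for any admissible $a$ and $b$.
\end{example}

\begin{example}\label{kepler}
Let $0<\epsilon<1$ and let $y(x)$ solve Kepler's equation $y-\epsilon\sin y=x$. If $y$ were Pfaffian on some open set, then so would be $w=e^{iy}$, since $w'=iy'w$. The function $w$ satisfies the autonomous equation with
$$\omega=\frac i2\cdot\frac{\epsilon w^2-2w+\epsilon}{w^2}\,dw .$$
This form has two simple zeros. It has double poles at $0$ and $\infty$, with residues $-i$ and $i$. An involution that preserves $\omega$ preserves residues, so it fixes both poles and is $w\mapsto-w$. That map does not preserve $\omega$. Hence $y$ is not Pfaffian on any open set.
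\end{example}

\subsection{The degrees occurring in a chain.}

\begin{theorem}\label{hierarchy}
Let $d\geq3$, and let $y$ be a nonconstant solution of $y'=y^d-y^{d-1}$ in a Pfaffian extension $\C=E_0\subseteq\cdots\subseteq E_s$. Then some generator $t_i$ is transcendental over $E_{i-1}$ and satisfies $t_i'=P_i(t_i)$, where $\deg P_i-1$ is a positive multiple of $d-1$.
\end{theorem}

\begin{proof}
The form $\omega=dy/(y^{d-1}(y-1))$ has a multiple pole at $0$, a simple pole at $1$, and its only zero at infinity. It is neither exact nor logarithmic. By Proposition \ref{eulerian} and Lemma \ref{riccati}, the second case of Lemma \ref{firststep} cannot occur for $K=\C(y)$. So Proposition \ref{descent} applies, with $F=\overline{E_{i-1}}$ and $t=t_i$ for some $i$. It gives $u\in\C(y)\cap F(t)$ with $\omega=du/P(u)$, and necessarily $\deg P\geq3$.

The poles of $u$ on the $y$-line are zeros of $\omega$, so $u$ is a polynomial in $y$, say of degree $r$. Under pullback of a form, simple poles give simple poles, multiple poles give multiple poles, and regular points give regular points. So $\{0\}$ and $\{1\}$ are full fibres of $u$. The polynomial $du/dy$ has degree $r-1$ and vanishes to order $r-1$ at both points. Hence $r=1$ and $y\in F(t)$.

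If $y$ had a pole of order $q$ at a finite value of $t$, then $y'$ would have a pole of order at most $q+1$ there. The equation requires the order $dq>q+1$. So $y$ is a polynomial in $t$, of some degree $q\geq1$. Differentiating its coefficients contributes terms of degree at most $q<dq$. Comparing degrees in $y'=y^d-y^{d-1}$ therefore gives $q-1+\deg P_i=dq$, that is, $\deg P_i-1=q(d-1)$.
\end{proof}

\end{document}
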